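\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\bar}[1]{\overline{#1}}

\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Li}{Li}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
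\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Small roots of polynomial congruences]{Small roots of polynomial congruences and the Poisson distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hooley proved that the roots of an irreducible polynomial congruence $f(t)\equiv 0\pmod n$ of degree at least two are uniformly distributed as $n$ varies. Cri\c{s}an and Pollack used his method to show that the least root is almost always smaller than $n/(\log n)^c$ for some $c>0$. Here we determine the distribution of the small roots for every $f$ of degree at least two without repeated zeros. If there are $\rho(n)$ roots modulo $n$, then on the scale of the mean spacing $n/\rho(n)$ the first roots obey Poisson statistics. In particular the least root has an exponential limit law. We also obtain asymptotic formulas for all of its positive moments, with exponents given by the Galois group of $f$. The proof rests on a bound for Weyl sums over roots which saves an arbitrary power of the logarithm for typical moduli.
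\end{abstract}

\maketitle

\section{Introduction}
Let $f\in\Z[t]$ be a polynomial of degree $d\geq 2$ without repeated zeros.
For $n\geq 1$ let $\sR(n)\subset \Z/n\Z$ be the set of solutions of
\[
	f(t)\equiv 0 \pmod n,
\]
and let $\rho(n):=|\sR(n)|$.
The function $\rho$ is multiplicative, and we write $\sN$ for the set of $n$ with $\rho(n)>0$.

For irreducible $f$, Hooley \cite{Hooley} proved that the fractions $a/n$, with $a\in\sR(n)$ and $n\leq x$, become uniformly distributed modulo $1$.
For quadratic $f$ this remains true over prime moduli, by work of Duke, Friedlander, and Iwaniec \cite{DFI} and T\'oth \cite{Toth}.
The fine-scale statistics of the roots of quadratic congruences, pooled over all moduli, were found by Marklof and Welsh \cite{MW}.
These last results rely on the modular group.
Dartyge and Martin \cite{DM} studied several classes of reducible polynomials, for which the rational zeros of $f$ produce main terms in the Weyl sums.

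Less is known about the roots to a single modulus.
The basic quantity is the \emph{least root}
\[
	\ell(n) := \min\{R\geq 1 : n\mid f(R),\ f(R)\neq 0\}, \qquad n\in\sN.
\]
The condition $f(R)\neq0$ removes the integer zeros of $f$, which are roots to every modulus.
Cri\c{s}an and Pollack \cite{CP} showed that there is a $c>0$, depending on $f$, such that almost every $n\in\sN$ has a root smaller than $n/(\log n)^c$.
Kowalski and Soundararajan \cite{KS} obtained the same conclusion from a general theorem on the discrepancy of sets defined by the Chinese remainder theorem.
Such arguments bound the Weyl sums for each modulus in absolute value, so one cannot expect them to locate a root much below $n/\sqrt{\rho(n)}$.
The mean spacing of the roots is $n/\rho(n)$.
Poisson statistics on the scale of the mean spacing are known for many sets defined by the Chinese remainder theorem which are large modulo each prime (see Granville and Kurlberg \cite{GK}).
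There one averages over the position of the interval, while the least root concerns one prescribed interval.

We show that $n/\rho(n)$ is the true size of the least root, and we find the limit law.

\begin{theorem} \label{thm:exp}
For every $\lambda\geq 0$ we have
\[
	\lim_{x\to\infty} \frac{\#\{n\in\sN : n\leq x,\ \ell(n)>\lambda n/\rho(n)\}}{\#\{n\in\sN : n\leq x\}} = e^{-\lambda}.
\]
\end{theorem}

Let $G$ be the Galois group of $f$, and let $\fix(\tau)$ be the number of zeros of $f$ fixed by $\tau\in G$.
Theorem \ref{thm:exp} implies that almost all $n\in\sN$ satisfy
\begin{equation} \label{eq:normal}
	\ell(n) = \frac{n}{(\log n)^{c_f+o(1)}}, \qquad c_f := \frac1{|G|}\sum_{\fix(\tau)>0} \log\fix(\tau).
\end{equation}
The moments of $\ell(n)$ are governed by moduli with unusually few roots, and they involve different exponents.
For real $\beta$ define
\[
	\kappa(\beta) := \frac{1}{|G|}\sum_{\fix(\tau)>0} \fix(\tau)^{-\beta}, \qquad
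	C(\beta) := \frac{1}{\Gamma(\kappa(\beta))} \prod_p \Big(1-\frac1p\Big)^{\kappa(\beta)} \sum_{\substack{\nu\geq0\\ p^\nu\in\sN}} \frac{\rho(p^\nu)^{-\beta}}{p^\nu},
\]
the product being taken in order of increasing $p$.

\begin{theorem} \label{thm:moments}
For every $\beta>0$ we have
\[
	\sum_{\substack{n\leq x\\ n\in\sN}} \ell(n)^\beta \sim \frac{\Gamma(\beta+1)\,C(\beta)}{\beta+1}\, x^{\beta+1}(\log x)^{\kappa(\beta)-1}.
\]
\end{theorem}

For example, take $f=t^3-2$, so that $G=S_3$.
Then $c_f=\frac16\log 3=0.183\ldots$, while $\kappa(0)=\frac23$ and $\kappa(1)=\frac59$.
So the least cube root of $2$ modulo $n$, when there is one, is typically about $n(\log n)^{-0.183\ldots}$.
Its mean over such $n\leq x$ is asymptotic to a constant times $x(\log x)^{-1/9}$.

\begin{remark}
For $f=t(t+1)\cdots(t+k-1)$ the least root is the function $t_k(n)$ of Erd\H{o}s and Hall \cite{EH}.
They proved that $\sum_{n\leq x}t_2(n)\ll x^2\log\log\log x/\log\log x$.
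They conjectured a bound $x^2/(\log x)^c$ and suggested that every $c<\log 2$ is admissible; see also \cite{Bloom}.
(We recall an online announcement of such a bound with a very small $c$, which we have not checked.)
For these polynomials $\kappa(\beta)=k^{-\beta}$, so the case $\beta=1$ of Theorem \ref{thm:moments} gives the exponent $1-1/k$.
For $k=2$ this is smaller than $\log 2$.
\end{remark}

Both theorems come from a description of all the small roots.
For $n\in\sN$ and $I\subset(0,\infty)$ let
\[
	\sX_I(n) := \big\{R\in\Z : n\mid f(R),\ f(R)\neq0,\ R\rho(n)/n\in I\big\}, \qquad N_I(n):=|\sX_I(n)|.
\]
Theorem \ref{thm:exp} is the case $\beta=0$, $r=0$, $I=(0,\lambda]$ of the following result.

\begin{theorem} \label{thm:poisson}
Let $I\subset(0,\infty)$ be a finite union of bounded intervals, of total length $|I|>0$.
For every $\beta\geq0$ and every integer $r\geq0$ we have
\[
	\sum_{\substack{n\leq x,\ n\in\sN\\ N_I(n)=r}} \rho(n)^{-\beta} \sim e^{-|I|}\,\frac{|I|^r}{r!} \sum_{\substack{n\leq x\\ n\in\sN}} \rho(n)^{-\beta}.
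\]
\end{theorem}

To compute the $j$-th moment of $N_I(n)$ we need Weyl sums for $j$-tuples of roots with a saving of more than $\rho(n)^j$, which is an arbitrarily large power of $\log n$.
We obtain this by varying a bounded number of prime factors of $n$ of intermediate size.
The argument combines the divisor bound behind Gallagher's larger sieve \cite{Gallagher} with a moment estimate for dissociated frequencies, of the kind used in Chang's lemma \cite{Chang}.
It fails only for tuples which satisfy a rational linear relation modulo all large prime factors of $n$.
We sort those tuples by rank, much as Borgs, Chayes, Mertens, and Nair \cite{BCMN} do for random subset sums.

Section \ref{sec:roots} describes the typical moduli and classifies tuples of roots by their linear relations.
The exponential sums are estimated in Section \ref{sec:sums}.
We prove Theorem \ref{thm:poisson} and \eqref{eq:normal} in Section \ref{sec:poisson}, and Theorem \ref{thm:moments} in Section \ref{sec:moments}.

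\section{Moduli and tuples of roots} \label{sec:roots}
We write $e(t):=e^{2\pi i t}$, $\|t\|$ for the distance from $t$ to $\Z$, and $\Omega(n)$ for the number of prime factors of $n$ with multiplicity.
A bar denotes an inverse to the relevant modulus.
Fix $\beta\geq0$, let $\kappa:=\kappa(\beta)$, and let $w(n):=\rho(n)^{-\beta}$ for $n\in\sN$ and $w(n):=0$ otherwise.
The number $x$ is large and $L:=\log x$.
The symbols $\PP$ and $\E$ refer to an integer $n\in(x,2x]$ chosen with probability $w(n)/W$, where
\[
	W:=\sum_{x<n\leq 2x}w(n).
\]
Implied constants may depend on $f$, on $\beta$, and on any parameter described as fixed.

We use the following standard results.
By a theorem of Nagell and Ore (see \cite{Stewart}) there is a constant $B\geq d$ with $\rho(p^\nu)\leq B$ for all prime powers.
By the Chebotarev density theorem \cite{LO}, for each $i$ we have
\begin{equation} \label{eq:cheb}
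	\#\{p\leq X:\rho(p)=i\} = \frac{\#\{\tau\in G:\fix(\tau)=i\}}{|G|}\Li(X) + O\big(Xe^{-c\sqrt{\log X}}\big)
\end{equation}
for some $c>0$.
We call $p$ \emph{split} if $\rho(p)=d$; these primes have density $1/|G|$.
The multiplicative function $w$ takes values in $[0,1]$ and has mean value $\kappa>0$ on the primes, so Wirsing's theorem \cite{Wirsing} and \eqref{eq:cheb} give
\begin{equation} \label{eq:wirsing}
	\sum_{n\leq x}w(n)\sim C(\beta)\,xL^{\kappa-1}, \qquad W\asymp xL^{\kappa-1}\asymp \frac xL\exp\bigg(\sum_{p\leq 2x}\frac{w(p)}p\bigg).
\end{equation}
If $g$ is multiplicative and $0\leq g(p^\nu)\ll(3/2)^\nu$, then $\sum_{n\leq X}g(n)\ll (X/\log X)\exp(\sum_{p\leq X}g(p)/p)$ by \cite[Theorem 01]{HT}.
Applying this to $gw$, we get
\begin{equation} \label{eq:mean}
	\E\, g(n)\ll\exp\bigg(\sum_{p\leq 2x}\frac{(g(p)-1)w(p)}{p}\bigg).
\end{equation}
Finally, if $g$ is multiplicative with $0\leq g(p^\nu)\ll1$, and if $s\leq x^{1/4}$ and $(u,s)=1$, then Shiu's theorem \cite{Shiu} gives
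\begin{equation} \label{eq:shiu}
	\sum_{\substack{x/s<m\leq 2x/s\\ m\equiv u \bmod s}} g(m) \ll \frac{x}{s\varphi(s)L}\exp\bigg(\sum_{p\leq 2x}\frac{g(p)}p\bigg).
\end{equation}

Fix an integer $j_0\geq1$, which will be the number of moments that we compute.
Define the constants
\[
	\delta:=\frac{d^{-\beta}}{|G|},\qquad B_1:=2\log B,\qquad \gamma:=\frac{\delta d^{-j_0}}{100j_0B_1},\qquad \eta:=\frac{\delta\gamma}{10(j_0+1)},\qquad A:=(2j_0+1)B_1+3.
\]
They satisfy
\begin{equation} \label{eq:small}
	(j_0+1)(\eta+B_1\gamma)\leq \delta d^{-j_0}/40.
\end{equation}
Fix also an integer $J$ with
\begin{equation} \label{eq:J}
	\gamma(J-1)/8\geq 2A+3.
\end{equation}
Let
\[
	Q_1:=\exp(L^{\gamma/3}),\qquad Q_2:=\exp(L^{2\gamma/3}),\qquad y:=\exp(L^\gamma),
\]
and let $\sP$ be the set of split primes in $(Q_1,Q_2]$.
We factor $n=n_\flat n_\sharp$, where the primes dividing $n_\flat$ are at most $y$ and those dividing $n_\sharp$ exceed $y$.
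Let $\sG$ be the set of $n\in\sN\cap(x,2x]$ such that
\begin{enumerate}[(i)]
	\item $p^2\nmid n$ for every prime $p>Q_1$,
	\item $\Omega(n)\leq2\log L$ and $\Omega(n_\flat)\leq2\gamma\log L$,
	\item at least $\frac\delta4\log L$ split primes divide $n_\sharp$, and
	\item at least $J$ primes of $\sP$ divide $n$.
\end{enumerate}
For $n\in\sG$ it follows that
\begin{equation} \label{eq:rho-bounds}
	L^{\delta/6}\leq\rho(n)\leq L^{B_1},\qquad \rho(n_\flat)\leq L^{B_1\gamma},\qquad n_\flat\leq x^{1/4}.
\end{equation}

\begin{lemma} \label{lem:typical}
We have $\PP(n\notin\sG)\ll L^{-\delta\gamma/10}=L^{-(j_0+1)\eta}$.
\end{lemma}

\begin{proof}
Since $W\gg x/L$, condition (i) fails with probability $O(L/Q_1)$.
For the other conditions we use Markov's inequality and \eqref{eq:mean}.
Since $2\log\frac32-\frac12>0.3$, the functions $(3/2)^{\Omega(n)}$ and $(3/2)^{\Omega(n_\flat)}$ show that (ii) fails with probability $O(L^{-0.3\gamma})$.
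By \eqref{eq:cheb}, the sum of $w(p)/p$ over the split primes in $(y,2x]$ is $\delta(1-\gamma)\log L+O(1)$, and the sum over $\sP$ is $\frac13\delta\gamma\log L+O(1)$.
Take $g(p^\nu)=\frac12$ on one of these two sets of primes and $g(p^\nu)=1$ elsewhere.
We find that (iii) fails with probability $\ll L^{(\delta\log 2)/4-\delta(1-\gamma)/2}\ll L^{-\delta/10}$, and that (iv) fails with probability $\ll L^{-\delta\gamma/6}$.
\end{proof}

We turn to tuples of roots.
Let $\sZ$ be the set of complex zeros of $f$ and let $D$ be its leading coefficient, so that $D\alpha$ is an algebraic integer for $\alpha\in\sZ$.
For each prime $p\nmid D\disc(f)$ fix a prime $\mathfrak p$ of the splitting field above $p$.
Every root of $f$ modulo $p$ is the reduction modulo $\mathfrak p$ of exactly one element of $\sZ$.
So if $p\mid n$, a tuple $a\in\sR(n)^j$ has a well-defined lift $\alpha_p(a)\in\sZ^j$.
We will use repeatedly that if $\mathfrak p$ divides an algebraic integer of the splitting field, then $p$ divides its norm.

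Suppose that $n_\sharp>1$.
The \emph{type} of $a\in\sR(n)^j$ is the nonempty set
\[
	S(a):=\{\alpha_p(a):p\mid n_\sharp\}\subset\sZ^j.
\]
For each $j$ there are finitely many types, and we let $\rho_S(n)$ be the number of tuples of type $S$.
The linear relations satisfied by a type $S$ form the vector space
\[
	V(S):=\{h\in\Q^j: h\cdot\alpha \text{ takes a single value on $S$, and this value is rational}\}.
\]
For each $S$ choose a set $U=U(S)\subset\{1,\dots,j\}$ with
\begin{equation} \label{eq:U}
	\Q^j=V(S)\oplus\Q^U,
\end{equation}
where $\Q^U$ is the space of vectors supported on $U$.
We call $S$ \emph{free} if $V(S)=0$.
We call $S$ \emph{linked} if one of the equations
\begin{equation} \label{eq:linked}
	\alpha_i=c,\qquad \alpha_i+\alpha_{i'}=c,\qquad \alpha_i=\alpha_{i'} \qquad\qquad (i\neq i',\ c\in\Q)
\end{equation}
holds for all $\alpha\in S$.
The remaining types are called \emph{sparse}, for the following reason.

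\begin{lemma} \label{lem:types}
Let $n\in\sG$ and let $S\subset\sZ^j$ be a type. Then
\[
	\rho_S(n)\leq\rho(n)^{|U|}L^{jB_1\gamma}.
\]
If $S$ is sparse, the right-hand side may be multiplied by $L^{-\delta d^{-j}/4}$.
\end{lemma}

\begin{proof}
By \eqref{eq:U}, for each $i\notin U$ there are rational numbers $c$ and $u_l$ such that
\begin{equation} \label{eq:relation}
	\alpha_i=c+\sum_{l\in U}u_l\alpha_l \qquad\text{for all }\alpha\in S.
\end{equation}
So the projection $S\to\sZ^U$ is injective.
A tuple of type $S$ therefore has at most $\rho(p)^{|U|}$ possible values modulo each $p\mid n_\sharp$.
It has at most $\rho(n_\flat)^j$ values modulo $n_\flat$, and $n_\sharp$ is squarefree, so the first claim follows from \eqref{eq:rho-bounds}.

Now let $S$ be sparse, so that some index $i$ lies outside $U$.
Suppose that $|S|=d^{|U|}$.
Then the projection is onto, and \eqref{eq:relation} shows that the sumset $c+\sum_{l\in U}u_l\sZ$ is contained in $\sZ$.
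If two of the $u_l$ were nonzero, this sumset would have at least $2d-1>d$ elements.
If exactly one is nonzero, then $c+u_l\sZ=\sZ$.
Comparing diameters gives $u_l=\pm1$, and $u_l=1$ forces $c=0$.
In that case, and also when all the $u_l$ vanish, $S$ is linked.
This contradiction shows that $|S|\leq d^{|U|}-1\leq(1-d^{-j})d^{|U|}$.
We thus gain a factor $1-d^{-j}$ at each split prime dividing $n_\sharp$, and the second claim follows from (iii).
\end{proof}

Linked tuples arise from rational zeros of $f$, from symmetries of $\sZ$, and from roots which differ only modulo small primes.
They need not be rare among all tuples, but they are rare near the origin.

\begin{lemma} \label{lem:linked}
Let $\sB$ be the set of $n\in\sG$ for which some tuple of distinct elements of $\sX_{(0,L^\eta]}(n)$ has linked type. Then
\[
	\PP(n\in\sB)\ll L^{2B_1\gamma-\delta/7}\log L.
\]
\end{lemma}

\begin{proof}
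Let $n\in\sB$.
By \eqref{eq:linked}, the squarefree number $n_\sharp$ divides an integer $T$ of one of the forms
\[
	D(R-c),\qquad D(R+R'-c),\qquad R-R',
\]
where $R\neq R'$ lie in $\sX_{(0,L^\eta]}(n)$ and $c$ is a rational element of $\sZ\cup(\sZ+\sZ)$.
Since $|f(R)|\geq n$ we have $R\gg x^{1/d}$, so $T\neq0$.
By \eqref{eq:rho-bounds} we have $|T|\ll nL^{\eta-\delta/6}$, so $|T|\leq\varepsilon n$ with $\varepsilon:=L^{-\delta/7}$ by \eqref{eq:small}.
Write $s=n_\flat$ and $m=n_\sharp$.
The residue $t$ of $T$ modulo $s$ lies in a set of $O(\rho(s)^2)$ classes which depends only on $s$.
Since $T/n\equiv t\bar m/s\pmod 1$, we have
\begin{equation} \label{eq:close}
	0<\|t\bar m/s\|\leq\varepsilon.
\end{equation}

Fix $s$ and $t$, and let $s'=s/(s,t)$.
As $m$ runs through the reduced classes modulo $s$, the point $t\bar m/s$ runs equally often through the reduced fractions with denominator $s'$.
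At most $2\varepsilon s'$ of these satisfy \eqref{eq:close}, and $s'/\varphi(s')\ll\log L$.
Hence $m$ is confined to $O(\varphi(s)\,\varepsilon L^{2B_1\gamma}\log L)$ classes modulo $s$.
Applying \eqref{eq:shiu} to each class, we obtain
\[
	\sum_{n\in\sB}w(n)\ll \varepsilon L^{2B_1\gamma}(\log L)\,\frac xL\exp\bigg(\sum_{y<p\leq2x}\frac{w(p)}p\bigg)\sum_{s\,:\,s_\sharp=1}\frac{w(s)}s.
\]
The last sum is $\ll\exp(\sum_{p\leq y}w(p)/p)$, so the lemma follows from \eqref{eq:wirsing}.
\end{proof}

\section{Exponential sums} \label{sec:sums}
Divide $(Q_1,Q_2]$ into intervals $(Y,(1+\Delta)Y]$ with a common value $\Delta\asymp L^{-A}$.
We call the set of primes of $\sP$ in such an interval a \emph{block}.
By \eqref{eq:cheb}, every block $\sQ$ satisfies
\begin{equation} \label{eq:block}
	|\sQ|\geq L^{-A-2}\max\sQ\geq Q_1^{1/2}.
\end{equation}
A vector $b=(b_q)\in\prod_{q\in\sP}\Z/q\Z$ determines a residue class modulo every squarefree product $s$ of primes in $\sP$, so $e(b/s)$ is defined.
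We put $e(b/s):=0$ if $s$ is not squarefree.
Given blocks $\sQ_1,\dots,\sQ_J$, not necessarily distinct, let
\begin{equation} \label{eq:def-F}
	F(b):=\frac1{|\sQ_1|\cdots|\sQ_J|}\sum_{q_1\in\sQ_1}\cdots\sum_{q_J\in\sQ_J}e\Big(\frac{b}{q_1\cdots q_J}\Big).
\end{equation}
The next lemma says that $F$ is small on average over any family of vectors which seldom agree.

\begin{lemma} \label{lem:multilinear}
Let $(b(m))_{m\in\sM}$ be a finite family of such vectors.
Suppose that all but at most $y^{-1/2}|\sM|^2$ of the pairs $(m,m')\in\sM^2$ satisfy
\begin{equation} \label{eq:agree}
	\#\{q\in\sP:b_q(m)=b_q(m')\}\leq L^{A+2}.
\end{equation}
Then
\[
	\frac1{|\sM|}\sum_{m\in\sM}|F(b(m))|\ll L^{-A-1}.
\]
\end{lemma}

\begin{proof}
Let $k:=\lfloor L^{\gamma/4}\rfloor$ and $t:=Jk$.
For $1\leq i\leq J$ and $1\leq l\leq k$ choose $q_{i,l}\in\sQ_i$ independently and uniformly.
Write $\bq$ for this array of $t$ primes, $q^*$ for the product of its entries, and $\E_\bq$ for the average over arrays.
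For $\iota\in\{1,\dots,k\}^J$ let $s_\iota:=q_{1,\iota_1}\cdots q_{J,\iota_J}$, and put
\[
	F_\bq(b):=k^{-J}\sum_\iota e(b/s_\iota).
\]
Then $F(b)=\E_\bq F_\bq(b)$.
The point is that $F_\bq$ has $k^J$ frequencies but involves only $Jk$ primes.

Call $\bq$ \emph{generic} if its entries are distinct and $\sum_\iota c_\iota/s_\iota\notin\Z$ for every nonzero integer vector $(c_\iota)$ with $\sum|c_\iota|\leq2t$.
Such a sum has absolute value at most $2t/Q_1<1$, so it is an integer only if it vanishes.
It is a nonzero polynomial of degree $J$ in the independent variables $1/q_{i,l}$.
By the Schwartz--Zippel lemma \cite{Schwartz} and \eqref{eq:block}, it vanishes with probability at most $JQ_1^{-1/2}$.
There are at most $(2k^J+1)^{2t}=Q_1^{o(1)}$ vectors $(c_\iota)$, and two entries of $\bq$ coincide with probability at most $t^2Q_1^{-1/2}$.
So $\bq$ is generic with probability $1-O(Q_1^{-1/4})$.

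Let $\bq$ be generic.
Then $F_\bq$ is a function on $\Z/q^*\Z$.
Two sums of $t$ fractions $1/s_\iota$ are congruent modulo $1$ only if their indices agree up to order, so orthogonality gives
\begin{equation} \label{eq:rudin}
	\frac1{q^*}\sum_{u\bmod q^*}|F_\bq(u)|^{2t}\leq t!\,k^{-Jt}\leq(t/k^J)^t.
\end{equation}
For any array $\bq$ define
\[
	K(\bq):=\frac{q^*}{|\sM|^2}\,\#\{(m,m'):b_q(m)=b_q(m')\text{ for every entry $q$ of }\bq\}.
\]
For generic $\bq$ we have $K(\bq)=q^*\sum_u\mu(u)^2$, where $\mu(u)$ is the proportion of $m\in\sM$ with $b(m)\equiv u\pmod{q^*}$.
By H\"older's inequality, the Cauchy--Schwarz inequality, and \eqref{eq:rudin},
\begin{equation} \label{eq:holder}
	\frac1{|\sM|}\sum_{m\in\sM}|F_\bq(b(m))|\leq\bigg(\sum_{u\bmod q^*}\mu(u)|F_\bq(u)|^t\bigg)^{1/t}\leq K(\bq)^{1/(2t)}(t/k^J)^{1/2}.
\end{equation}

It remains to average $K(\bq)$.
The pairs which violate \eqref{eq:agree} contribute at most $Q_2^ty^{-1/2}\leq1$, because $t\log Q_2\leq JL^{11\gamma/12}$.
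For any other pair, \eqref{eq:block} and \eqref{eq:agree} give
\[
	\frac1{|\sQ_i|}\sum_{\substack{q\in\sQ_i\\ b_q(m)=b_q(m')}}q\leq L^{2A+4}.
\]
The entries of $\bq$ are independent, so $\E_\bq K(\bq)\leq1+L^{(2A+4)t}$.
By Jensen's inequality, $\E_\bq K(\bq)^{1/(2t)}\leq2L^{A+2}$.
We now average \eqref{eq:holder} over generic arrays and use $|F_\bq|\leq1$ for the others.
This gives
\[
	\frac1{|\sM|}\sum_{m\in\sM}|F(b(m))|\ll Q_1^{-1/4}+L^{A+2}k^{-(J-1)/2},
\]
which is $O(L^{-A-1})$ by \eqref{eq:J}.
\end{proof}

Let $1\leq j\leq2j_0$.
A \emph{selection} $\sigma$ is a choice of a tuple $\sigma(p^\nu)\in\sR(p^\nu)^j$ for every prime power $p^\nu\in\sN$.
By the Chinese remainder theorem it determines a tuple $\sigma(n)\in\sR(n)^j$ for every $n\in\sN$.
For a type $S\subset\sZ^j$ and an integer $\varrho$, let
\[
	\sG(\sigma,S,\varrho):=\{n\in\sG:S(\sigma(n))=S,\ \rho(n)=\varrho\}.
\]

\begin{proposition} \label{prop:weyl}
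Let $h\in\Z^j$ satisfy $\max|h_i|\leq L^A$ and $h\notin V(S)$.
Then, uniformly in $h$, $\sigma$, and $\varrho$,
\[
	\sum_{n\in\sG(\sigma,S,\varrho)}e\Big(\frac{h\cdot\sigma(n)}n\Big)\ll xL^{-A}.
\]
\end{proposition}

\begin{proof}
We extract $J$ prime factors from $n$, with weights as in Ramar\'e's identity \cite[Chapter 17]{FI}.
Let $s=q_1\cdots q_J$ be a product of distinct primes of $\sP$, and let $(m,s)=1$.
Then $\rho(ms)=d^J\rho(m)$ and $(ms)_\sharp=m_\sharp$.
From (i)--(iv) we see that $ms\in\sG(\sigma,S,\varrho)$ if and only if $x<ms\leq2x$ and $m\in\sM_0$, for a set $\sM_0$ which does not depend on $s$.
Every $m\in\sM_0$ has $S(\sigma(m))=S$.
If exactly $v$ primes of $\sP$ divide $m$, let $\vartheta(m):=v!/(v+J)!$.
This is the reciprocal of the number of ordered $J$-tuples of distinct primes of $\sP$ dividing $ms$.
The sum in the proposition is therefore
\begin{equation} \label{eq:ramare}
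	\sum_{m\in\sM_0}\vartheta(m)\sideset{}{^*}\sum_{\substack{q_1,\dots,q_J\in\sP\\ x<ms\leq2x}}e\Big(\frac{h\cdot\sigma(ms)}{ms}\Big),
\end{equation}
where the star means that the $q_i$ are distinct and do not divide $m$.

Sort the $q_i$ into blocks $\sQ_1,\dots,\sQ_J$.
Let $M$ be $x$ divided by the product of the left endpoints of the corresponding intervals.
We replace the condition $x<ms\leq2x$ by $M<m\leq2M$.
This affects only integers $ms$ within $O(\Delta x)$ of $x$ or $2x$.
Each of them carries total weight at most $1$, so the error is $O(xL^{-A})$.
We also note that
\begin{equation} \label{eq:mass}
	\sum_{\sQ_1,\dots,\sQ_J}M\,|\sQ_1|\cdots|\sQ_J|\ll x\bigg(\sum_{q\in\sP}\frac1q\bigg)^J\ll x(\log L)^J.
\end{equation}

For $m\in\sM_0$ let $r\in[0,m)$ be the integer with $r\equiv h\cdot\sigma(m)\pmod m$.
Define
\[
	b_q(m):=(h\cdot\sigma(q)-r)\,\bar m \bmod q
\]
for $q\in\sP$ with $q\nmid m$, and $b_q(m):=0$ for $q\mid m$.
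In a term of \eqref{eq:ramare}, let $b$ be an integer congruent to $b(m)$ modulo $s$.
Then $h\cdot\sigma(ms)\equiv r+mb\pmod{ms}$, so
\[
	e\Big(\frac{h\cdot\sigma(ms)}{ms}\Big)=e\Big(\frac{b(m)}s\Big)+O\Big(\frac1{Q_1}\Big).
\]
By \eqref{eq:block}, for each $m$ the tuples with $(m,s)>1$ form a proportion $O(LQ_1^{-1/2})$ of $\sQ_1\times\dots\times\sQ_J$.
So by \eqref{eq:mass} it suffices to prove, for each choice of blocks, that
\begin{equation} \label{eq:goal}
	\sum_{m\in\sM}|F(b(m))|\ll ML^{-A-1},\qquad\text{where }\sM:=\sM_0\cap(M,2M].
\end{equation}
We may assume that $|\sM|\geq ML^{-A-1}$, and we will verify the hypothesis of Lemma \ref{lem:multilinear}.

Let $m,m'\in\sM$ have no common prime factor larger than $y$, and let $r,r'$ be the corresponding residues.
Since $m_\sharp>1$, we have $m\neq m'$.
If $q\nmid mm'$ and $b_q(m)=b_q(m')$, then
\[
	(h\cdot\sigma(q))(m'-m)\equiv rm'-r'm\pmod q.
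\]
Hence $q$ divides the norm of one of the algebraic integers
\begin{equation} \label{eq:xi}
	D\big(\theta(m'-m)-(rm'-r'm)\big),\qquad \theta\in\{h\cdot\alpha:\alpha\in\sZ^j\}.
\end{equation}
We claim that none of these is zero.
Otherwise $\theta$ is rational, $D\theta\in\Z$, and
\begin{equation} \label{eq:degenerate}
	(D\theta-Dr)\,m'=(D\theta-Dr')\,m.
\end{equation}
Because $h\notin V(S)$, there is a prime $p\mid m_\sharp$ with $h\cdot\alpha_p(\sigma(m))\neq\theta$.
The norm of $D(h\cdot\alpha_p(\sigma(m))-\theta)$ is a nonzero integer of size $L^{O(1)}$, so it is not divisible by $p>y$.
As $r\equiv h\cdot\alpha_p(\sigma(m))\pmod{\mathfrak p}$, it follows that $p\nmid D\theta-Dr$.
Then \eqref{eq:degenerate} gives $p\mid m'$, a contradiction.

The numbers \eqref{eq:xi} thus have nonzero norms of size $x^{O(1)}$, and there are at most $d^j$ of them.
So $b_q(m)=b_q(m')$ for only $O(L)$ primes $q$, including those which divide $mm'$, and \eqref{eq:agree} holds.
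For each $m$, the number of $m'\leq2M$ which share with $m$ a prime factor larger than $y$ is $O(LM/y)$, which is at most $y^{-1/2}|\sM|$.
Lemma \ref{lem:multilinear} now gives \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:poisson}} \label{sec:poisson}
Let $I\subset(0,L^\eta]$ be a union of a bounded number of intervals, and write $N:=N_I(n)$ and $N^{(j)}:=N(N-1)\cdots(N-j+1)$.
Theorem \ref{thm:poisson} will follow from an evaluation of these factorial moments.
The uniformity in $I$ is needed in Section \ref{sec:moments}.

\begin{proposition} \label{prop:factorial}
For $0\leq j\leq j_0$ we have
\[
	\E\big[\one_\sG N^{(j)}\big]=|I|^j+O(L^{-\eta}).
\]
The implied constant depends on $I$ only through the number of intervals.
\end{proposition}

\begin{proof}
For $j=0$ this is Lemma \ref{lem:typical}.
For $n\in\sG$ the set $I/\rho(n)$ lies in $(0,1)$, by \eqref{eq:small} and \eqref{eq:rho-bounds}, and we regard it as a subset of $\R/\Z$.
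Let $1\leq j\leq2j_0$, and let $S\subset\sZ^j$ be a type.
Let $M_S(n)$ be the number of $a\in\sR(n)^j$ of type $S$ such that $a_i/n\in I/\rho(n)$ for every $i\in U=U(S)$.
We first show that
\begin{equation} \label{eq:M-S}
	\E\big[\one_\sG M_S(n)\big]=\E\bigg[\one_\sG\,\rho_S(n)\Big(\frac{|I|}{\rho(n)}\Big)^{|U|}\bigg]+O(L^{-1}).
\end{equation}
This is trivial if $U$ is empty.
Otherwise we use the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}.
It states that for points $z_1,\dots,z_P\in(\R/\Z)^U$ and $H\geq1$, the number of points in a box differs from $P$ times the volume of the box by
\[
	\ll\frac PH+\sum_{\substack{h\in\Z^U\\ 0<\max|h_i|\leq H}}\ \prod_{i\in U}\frac1{1+|h_i|}\ \bigg|\sum_{l\leq P}e(h\cdot z_l)\bigg|.
\]
We apply this with $H=L^A$ to the points $(\sigma(n)_i/n)_{i\in U}$, where $n\in\sG(\sigma,S,\varrho)$.
By \eqref{eq:U}, no nonzero $h\in\Z^U$ lies in $V(S)$, so Proposition \ref{prop:weyl} gives
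\[
	\#\big\{n\in\sG(\sigma,S,\varrho):\sigma(n)_i/n\in I/\varrho\text{ for all }i\in U\big\}=|\sG(\sigma,S,\varrho)|\,(|I|/\varrho)^{|U|}+O(xL^{1-A}).
\]
Now choose the tuples $\sigma(p^\nu)$ independently and uniformly, so that $\sigma(n)$ is uniform on $\sR(n)^j$.
Average over $\sigma$, multiply by $\varrho^{j-\beta}/W$, and sum over $\varrho\leq L^{B_1}$.
The total error is $O(L^{2+(j+1)B_1-A})=O(L^{-1})$, and \eqref{eq:M-S} follows.

By \eqref{eq:M-S} and Lemma \ref{lem:types},
\begin{equation} \label{eq:M-bounds}
	\E\big[\one_\sG M_S(n)\big]\ll
	\begin{cases}
		L^{j(\eta+B_1\gamma)} &\text{ for every $S$},\\
		L^{j(\eta+B_1\gamma)-\delta d^{-j}/4} &\text{ if $S$ is sparse}.
	\end{cases}
\end{equation}
From now on let $1\leq j\leq j_0$.
On $\sG$ we have $N^{2j}\leq\sum_SM_S(n)$, where $S$ runs over the types in $\sZ^{2j}$.
So the Cauchy--Schwarz inequality, \eqref{eq:M-bounds}, Lemma \ref{lem:linked}, and \eqref{eq:small} give
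\begin{equation} \label{eq:B-part}
	\E\big[\one_\sB N^j\big]\ll L^{j(\eta+B_1\gamma)}\,L^{B_1\gamma-\delta/14}\log L\ll L^{-\eta}.
\end{equation}

Represent the roots modulo $n$ by integers in $[1,n]$.
The entries of a tuple of free type are distinct and are not zeros of $f$, since otherwise one of the equations \eqref{eq:linked} would hold on its type.
So the tuples counted by $M_S(n)$ for free $S$ are among those counted by $N^{(j)}$.
In the other direction, if $n\in\sG\setminus\sB$ then no tuple counted by $N^{(j)}$ is linked.
Thus for $n\in\sG$ we have
\[
	0\leq N^{(j)}-\sum_{S\text{ free}}M_S(n)\leq\sum_{S\text{ sparse}}M_S(n)+\one_\sB N^j.
\]
By \eqref{eq:small}, \eqref{eq:M-bounds}, and \eqref{eq:B-part}, the right-hand side contributes $O(L^{-\eta})$ to the expectation.
A type which is not free has $|U|\leq j-1$, so Lemma \ref{lem:types} and \eqref{eq:rho-bounds} give
\[
	\sum_{S\text{ free}}\rho_S(n)=\rho(n)^j\big(1+O(L^{jB_1\gamma-\delta/6})\big).
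\]
Summing \eqref{eq:M-S} over the free types, we conclude that
\[
	\E\big[\one_\sG N^{(j)}\big]=|I|^j\big(\PP(n\in\sG)+O(L^{jB_1\gamma-\delta/6})\big)+O(L^{-\eta}).
\]
Since $|I|\leq L^\eta$, the proposition follows from Lemma \ref{lem:typical} and \eqref{eq:small}.
\end{proof}

To deduce Theorem \ref{thm:poisson}, fix $I$ and $r$.
By the Bonferroni inequalities, the partial sums of
\[
	\frac1{r!}\sum_{i\geq0}\frac{(-1)^i}{i!}N^{(r+i)}
\]
are alternately upper and lower bounds for $\one_{N=r}$.
For each fixed $j_0$, Proposition \ref{prop:factorial} applies once $x$ is large, and $\PP(n\in\sG)\to1$.
So the upper and lower limits of $\PP(N=r)$ lie between any two consecutive partial sums of $\frac1{r!}\sum_i(-1)^i|I|^{r+i}/i!$.
Therefore
\begin{equation} \label{eq:dyadic}
	\lim_{x\to\infty}\PP(N_I(n)=r)=e^{-|I|}\frac{|I|^r}{r!}.
\end{equation}
Summing over dyadic intervals gives Theorem \ref{thm:poisson}, and with it Theorem \ref{thm:exp}. \qed

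\medskip
For \eqref{eq:normal}, take $\beta=0$.
By \eqref{eq:cheb} and \eqref{eq:mean} we have $\E\,\rho(n)^t\ll L^{\kappa(-t)-\kappa(0)}$ for each fixed real $t$, and $\kappa(-t)-\kappa(0)=c_ft+O(t^2)$ as $t\to0$.
Markov's inequality, with small $t$ of either sign, shows that $\rho(n)=L^{c_f+o(1)}$ with probability tending to $1$.
Together with Theorem \ref{thm:exp}, this proves \eqref{eq:normal}.

\section{Proof of Theorem \ref{thm:moments}} \label{sec:moments}
Let
\[
	X(n):=\rho(n)\ell(n)/n.
\]
By \eqref{eq:dyadic}, $X$ converges under $\PP$ to the exponential distribution.
To pass to moments we must control the large values of $X$, including those at moduli outside $\sG$.
The following rough bound will be enough.

\begin{proposition} \label{prop:crude}
For fixed $v\geq1$ and $\varepsilon>0$ we have $\E\,X^v\ll L^\varepsilon$.
\end{proposition}

We derive this from a bound for the gaps in a random dilate of the set of roots.
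For $s\in\sN$ and $u\in(\Z/s\Z)^\times$, let $\gap(s,u)\in(0,1]$ be the length of the longest arc of $\R/\Z$ between consecutive points $ua/s$ with $a\in\sR(s)$.
Let $Q_0:=\exp((\log L)^2)$.

\begin{lemma} \label{lem:gap}
Fix an integer $k\geq1$ and a constant $C_0>0$.
Let $s\in\sN$ be squarefree, with at most $C_0\log L$ prime factors, all larger than $Q_0$.
For $\lambda\geq1$, the proportion of $u\in(\Z/s\Z)^\times$ with $\gap(s,u)>\lambda/\rho(s)$ is $O(\rho(s)\lambda^{-k})$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(s)$, so that $\rho\leq L^{O(1)}$, and let $\pi_\lambda$ be the proportion in question.
We may assume that $\lambda\leq\rho$.
Fix an even integer $j\geq d^{4k}$ and let $H:=\lceil4\rho/\lambda\rceil$, so that $\rho/\lambda\leq H\leq5\rho/\lambda$.
For an arc of length $\omega$, Selberg's minorant \cite[Chapter 1]{Montgomery} is a real trigonometric polynomial $\phi$ of degree at most $H$ which lies below the indicator function of the arc and satisfies
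\[
	\hat\phi(0)=\omega-\frac1{H+1},\qquad |\hat\phi(h)|\leq\omega+\frac1{H+1}.
\]
We take $\omega=\lambda/(2\rho)$, so that $\hat\phi(0)\geq\lambda/(4\rho)$ and $\hat\phi(h)\ll1/H$.
Let
\[
	\Phi_u(\theta):=\sum_{a\in\sR(s)}\phi\Big(\frac{ua}s-\theta\Big)-\rho\,\hat\phi(0).
\]
If $\gap(s,u)>\lambda/\rho$, then $\Phi_u(\theta)\leq-\lambda/4$ on a set of measure at least $1/(2\rho)$.
The average of $e(ut/s)$ over $u$ is $1$ if $s\mid t$, and is $O(1/Q_0)$ otherwise.
Expanding $\Phi_u^j$ and averaging over $u$ and $\theta$, we find that
\begin{equation} \label{eq:gap-moment}
	\pi_\lambda\,\lambda^j/\rho\ll H^{-j}T+\rho^j/Q_0\ll H^{-j}T+1,
\end{equation}
where $T$ is the number of pairs $(h,a)\in\Z^j\times\sR(s)^j$ with
\[
	0<|h_i|\leq H\ \text{ for all $i$},\qquad h\cdot a\equiv0\pmod s.
\]
Since $j\geq k$, it is enough to show that $T\ll H^j\lambda^{j-k}$.

For $p\mid s$, the norm of $Dh\cdot\alpha_p(a)$ has size $L^{O(1)}<p$.
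So the congruence implies that $h\cdot\alpha_p(a)=0$ for every $p\mid s$.
We sort the pairs according to the set $S=\{\alpha_p(a):p\mid s\}$, for which there are $O(1)$ possibilities.
Let $l$ be the dimension of the space of $h\in\Q^j$ which annihilate $S$.
There are $O(H^l)$ possible vectors $h$.
As in \eqref{eq:relation}, some $j-l$ coordinates determine an element of $S$, so there are at most $\rho^{j-l}$ possible tuples $a$.
If $l\geq k$, the number of pairs is therefore
\[
	\ll H^l\rho^{j-l}\leq H^j\lambda^{j-l}\leq H^j\lambda^{j-k}.
\]

If $l<k$, we fix $h$ and use the fact that none of its entries is zero.
Erd\H{o}s' form of the Littlewood--Offord lemma \cite{Erdos} states that, for nonzero reals $c_1,\dots,c_j$ and independent uniform signs, the sum $\sum\pm c_i$ takes any given value with probability at most $2^{-j}\binom j{j/2}\leq j^{-1/2}$.
The same holds for nonzero complex $c_i$, by projecting to a suitable real line.
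Suppose that $p\mid s$ and $\rho(p)\geq2$.
A uniform root modulo $p$ can be generated by choosing a pair of distinct roots and then tossing a coin.
Conditioning on the pairs, we see that the proportion of $a\in\sR(p)^j$ with $h\cdot\alpha_p(a)=0$ is at most $j^{-1/2}\leq d^{-2k}\leq\rho(p)^{-2k}$.
The bound $\rho(p)^{-2k}$ is trivial when $\rho(p)=1$.
Hence each $h$ occurs with at most $\rho^{j-2k}$ tuples $a$, and the number of pairs is
\[
	\ll H^k\rho^{j-2k}\ll\rho^{j-k}\leq\rho^j\lambda^{-k}\leq H^j\lambda^{j-k}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crude}]
Since $f$ has at most $d$ integer zeros, we always have $X(n)\leq(d+1)\rho(n)$.
By \eqref{eq:mean},
\[
	\E\,\rho(n)^{2v}\ll L^{B^{2v}},\qquad \PP(\Omega(n)>C_0\log L)\ll L^{1/2-C_0\log(3/2)}.
\]
The probability that $p^2\mid n$ for some $p>Q_0$ is $O(L/Q_0)$.
So if $C_0$ is large in terms of $v$, the Cauchy--Schwarz inequality shows that these two events contribute $O(1)$ to $\E\,X^v$.

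For any other $n$, let $s$ be the product of its prime factors in $(Q_0,z]$, where $z:=x^{1/(\log L)^2}$, and let $m:=n/s$.
Then $m$ has no prime factor in $(Q_0,z]$, we have $s\leq z^{C_0\log L}\leq x^{1/4}$, and Lemma \ref{lem:gap} applies to $s$.
Fix a root $r$ of $f$ modulo $m$.
The integer $r+mb$ is a root modulo $n$ exactly when $b\equiv(a-r)\bar m\pmod s$ for some $a\in\sR(s)$.
Consecutive roots of this form differ by at most $n\gap(s,\bar m)$, so
\[
	X(n)\leq(d+1)\,\rho(m)\,\rho(s)\gap(s,\bar m).
\]
For $k>v$, Lemma \ref{lem:gap} gives
\[
	\frac1{\varphi(s)}\sum_{u\in(\Z/s\Z)^\times}\big(\rho(s)\gap(s,u)\big)^v\ll\int_0^\infty\lambda^{v-1}\min\big(1,\rho(s)\lambda^{-k}\big)\,d\lambda\ll\rho(s)^{v/k}.
\]
We sum over $m$ in each reduced class modulo $s$ by \eqref{eq:shiu}, applied to $w\rho^v$ restricted to integers with no prime factor in $(Q_0,z]$.
The sum of $1/p$ over the primes $p\leq2x$ outside this interval is $O(\log\log L)$.
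Hence, by \eqref{eq:wirsing},
\[
	\E\,X^v\ll1+\frac{x(\log L)^{O(1)}}{WL}\prod_{Q_0<p\leq z}\Big(1+\frac{d^{v/k}w(p)}p\Big)\ll(\log L)^{O(1)}L^{\kappa(d^{v/k}-1)}.
\]
This is $O(L^\varepsilon)$ when $k$ is large enough.
\end{proof}

We can now prove Theorem \ref{thm:moments}.
Take $j_0$ even and larger than $2\beta+2$.
Let $1\leq\lambda\leq L^\eta$ and $N=N_{(0,\lambda]}(n)$, so that $X>\lambda$ if and only if $N=0$.
The polynomial $(N-\lambda)^{j_0}$ is a linear combination of the $N^{(j)}$ with $j\leq j_0$, with coefficients $O(\lambda^{j_0})$.
A Poisson variable of mean $\lambda$ has factorial moments $\lambda^j$, and its central moment of order $j_0$ is $O(\lambda^{j_0/2})$.
So Proposition \ref{prop:factorial} and Lemma \ref{lem:typical} give
\[
	\PP(X>\lambda)\leq\PP(n\notin\sG)+\lambda^{-j_0}\,\E\big[\one_\sG(N-\lambda)^{j_0}\big]\ll\lambda^{-j_0/2}+L^{-\eta}.
\]
Put $\Lambda:=L^{\eta/(\beta+1)}$.
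Using this bound for $\lambda\leq\Lambda$, and Proposition \ref{prop:crude} with $\varepsilon=\eta/(\beta+1)$, we obtain
\[
	\E\,X^{\beta+1}\leq(\beta+1)\int_0^\Lambda\lambda^\beta\,\PP(X>\lambda)\,d\lambda+\Lambda^{-1}\,\E\,X^{\beta+2}\ll1.
\]
Thus $X^\beta$ is uniformly integrable as $x\to\infty$, and \eqref{eq:dyadic} implies that $\E\,X^\beta\to\Gamma(\beta+1)$.
Since $w(n)X(n)^\beta=(\ell(n)/n)^\beta$, summing over dyadic intervals and using \eqref{eq:wirsing} gives
\[
	\sum_{\substack{n\leq x\\ n\in\sN}}\Big(\frac{\ell(n)}n\Big)^\beta\sim\Gamma(\beta+1)\,C(\beta)\,x(\log x)^{\kappa(\beta)-1}.
\]
Theorem \ref{thm:moments} follows by partial summation. \qed

\end{document}
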